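\documentclass[aps,prd,reprint,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{One-Loop Effective Action for Nonminimal Natural Inflation\\ to All Orders in the Field and in Momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inflation explores field values at which a Taylor expansion of the potential is of little use. Covariant calculations of graviton loops in inflationary models have nevertheless been limited to divergent parts or to constant fields. We obtain the one-loop Vilkovisky-DeWitt two-point function of the inflaton, finite part included, about an arbitrary constant field in flat space. No expansion is made in the field, the momentum or the gravitational coupling, and the result holds for any potential and in any dimension. It yields the finite two-derivative effective action in closed form. At the minimum of the potential, the zero-field and zero-momentum limits of the kinetic coefficient differ by $-9Gm^2/4\pi$, a term missed by the expansion in powers of the field. We also show that, in natural inflation with a periodic nonminimal coupling $0\le\alpha<1/2$, the field-dependent part of the action is real on the self-consistent de Sitter background throughout slow roll.
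\end{abstract}

\maketitle

\section{Introduction}

In natural inflation \cite{freese} the inflaton is a pseudo Nambu-Goldstone boson, and what remains of its shift symmetry leads to the potential
\begin{equation}
V(\phi)=\Lambda^4\left[1+\cos(\phi/f)\right].
\end{equation}
The minimal model is disfavoured by microwave background data \cite{planck}. Ferreira, Notari and Simeon found that a coupling to the Ricci scalar with the same periodicity improves the fit \cite{ferreira}. With $\kappa^2=32\pi G$, the Euclidean action of their model in the Einstein frame is
\begin{gather}
S=\int\!\sqrt g\left[-\frac{2R}{\kappa^2}+\frac12K(\phi)(\partial\phi)^2+\frac{V(\phi)}{\gamma^4}\right],\label{model}\\
\gamma^2=1+\alpha\left[1+\cos(\phi/f)\right],\qquad
K=\frac{1}{\gamma^2}\left[1+\frac{24}{\kappa^2}\left(\frac{d\gamma}{d\phi}\right)^2\right].
\end{gather}

Aashish and Panda \cite{ap1} studied this theory with the Vilkovisky-DeWitt effective action \cite{vilkovisky,parker}. They expanded about $\phi=0$ in flat space, dropped the vacuum energy, and computed the one-loop divergences quadratic in $\phi$, following the method of Mackay and Toms \cite{mackay}. They later reached quartic order, and included finite terms for constant $\phi$ \cite{ap2}. Divergences have also been computed for general potentials and curved backgrounds \cite{pietrykowski,moss,bounakis,panda}, and at two loops for a constant field \cite{jadav}. As to finite parts, Cho obtained the flat-space effective potential \cite{cho} and Odintsov the action on de Sitter space \cite{odintsov}. Outside the Vilkovisky-DeWitt formalism, recent work gives the order-$\kappa^2$ self-mass on de Sitter space \cite{glavan} and the leading logarithms of the self-energy through three loops \cite{mysliaeva}, both about a vanishing field. To our knowledge, no finite derivative-dependent term of the covariant action is known at general field values.

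Our aim is to supply these terms. The main result is the two-point function (\ref{main}) about an arbitrary constant field. It determines every one-loop inflaton vertex with two legs of arbitrary momentum and any number of zero-momentum legs. The divergences of Refs.~\cite{ap1,mackay} arise as its pole at one special point. From it we derive the finite kinetic coefficient (\ref{Z4}) and the discontinuity (\ref{jump}). We rederive the constant-field determinants in order to complete the two-derivative action and to examine slow roll, and we do not claim those determinants as new.

We use the canonical field $\sigma$, with $d\sigma=\sqrt K\,d\phi$, and write $U(\sigma)=V/\gamma^4$. Primes denote $\sigma$ derivatives. The form of $U$ is arbitrary except where stated.

\section{Effective action formalism}

We use dimensional regularization in $n$ dimensions and set
\begin{equation}
\Delta=-\nabla^2,\qquad \nu=\frac{n-2}{n},\qquad \zeta=\frac{n-2}{4(n-1)},\qquad N=\frac{(n+1)(n-2)}{2}.
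\end{equation}
The fluctuations are $\delta g_{\mu\nu}=\kappa h_{\mu\nu}$ and $\delta\sigma=\psi$. We write $v_\mu=\partial_\mu\sigma$ for the background gradient, $\bar h_{\mu\nu}=h_{\mu\nu}-\frac12g_{\mu\nu}\tr h$, and $h\cdot\bar h=h_{\mu\nu}\bar h^{\mu\nu}$. Vilkovisky's prescription reads the field-space metric from the kinetic terms:
\begin{equation}\label{metric}
\|(h,\psi)\|^2=\int\!\sqrt g\,I,\qquad I=h\cdot\bar h+\psi^2 .
\end{equation}
Reference \cite{ap1} has $\delta\phi^2$ in place of $\psi^2=K\delta\phi^2$, so we will compare with it at $K=1$.

Gauge directions have the form $(\nabla_\mu\xi_\nu+\nabla_\nu\xi_\mu,\ \kappa\,\xi\cdot v)$. The fluctuations orthogonal to them, called horizontal, obey the Landau-DeWitt condition
\begin{equation}\label{hor}
\nabla^\mu\bar h_{\mu\nu}=\tfrac12\kappa\,v_\nu\psi .
\end{equation}
The metric induced on the gauge directions is twice the ghost operator $Q_{\mu\nu}=g_{\mu\nu}\Delta-R_{\mu\nu}+\frac12\kappa^2v_\mu v_\nu$. The one-loop action is
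\begin{equation}\label{Gamma}
\Gamma=\tfrac12\ln\det\cH\big|_{\rm hor}-\tfrac12\ln\det Q ,
\end{equation}
where $\cH$ is the second derivative of $S$ along geodesics of (\ref{metric}), and its determinant is taken relative to that metric. This is Eq.~(2.14) of Ref.~\cite{bounakis}, where it is shown to equal the Landau-gauge limit used in Refs.~\cite{ap1,mackay}. We drop the constant phase due to the conformal mode.

To find $\cH$, put $X=g^{-1}\dot g=\kappa h$ and $\dot\sigma=\psi$. The geodesic equations of (\ref{metric}) are
\begin{equation}
\dot X+\tfrac12(\tr X)X=-\frac{\kappa^2I}{2(n-2)}\,\mathbf 1,\qquad \ddot\sigma=-\tfrac12(\tr X)\dot\sigma ,
\end{equation}
and they imply
\begin{equation}\label{second}
\frac{d^2\sqrt g}{dt^2}=-\frac{\kappa^2}{4\nu}\sqrt g\,I,\qquad
\frac{d^2(\sqrt g\,g^{\mu\nu})}{dt^2}=\kappa^2\sqrt g\left(h^{\mu\rho}\bar h_\rho{}^\nu-\tfrac14I g^{\mu\nu}\right).
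\end{equation}
Let the background metric be Einstein, flat space included, and add and subtract the constant $U_*=2\nu R/\kappa^2$ in the Lagrangian. The functional $\int\sqrt g\,(-2R/\kappa^2+U_*)$ is stationary. Its Hessian is therefore gauge invariant and has the standard form \cite{christensen}
\begin{equation}
\cH_*=\int\!\sqrt g\left[\bar h\cdot(\Delta_L-2R/n)h-2(\nabla^\mu\bar h_{\mu\nu})^2\right],
\end{equation}
with $\Delta_L$ the Lichnerowicz operator. Applying (\ref{second}) to the rest of the action gives
\begin{align}
\cH=\cH_*+\int\!\sqrt g\,\Big[&(\partial\psi)^2+U''\psi^2+\big(m_0^2-\tfrac18\kappa^2v^2\big)I+\tfrac12\kappa^2v^\mu v^\nu h_{\mu\rho}\bar h^\rho{}_\nu\nonumber\\
&-2\kappa\bar h^{\mu\nu}v_\mu\partial_\nu\psi+\tfrac12\kappa(U'+\nabla^2\sigma)\,\psi\tr h\Big],\qquad
m_0^2=\frac R2-\frac{\kappa^2U}{4\nu}.\label{H}
\end{align}

In flat space the constraint (\ref{hor}) can be solved for any $\sigma$, so that no gauge parameter has to be sent to zero:
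\begin{equation}\label{solve}
h=t+d,\qquad \partial^\mu\bar t_{\mu\nu}=0,\qquad d_{\mu\nu}=\partial_\mu\xi_\nu+\partial_\nu\xi_\mu,\qquad \xi_\nu=-\tfrac12\kappa\,\Delta^{-1}(v_\nu\psi).
\end{equation}
Here $\int\bar t\cdot d=0$, and $\cH_*=\int\bar t\cdot\Delta t$ does not involve $d$. In the coordinates $(t,\psi)$ the metric is $\int[t\cdot\bar t+\psi^2+\frac12\kappa^2\psi v^\nu\Delta^{-1}v_\nu\psi]$. By the identity $\det(1+YZ)=\det(1+ZY)$, its determinant is a constant times $\det Q$. Hence, up to a constant,
\begin{equation}\label{reduced}
\Gamma=\tfrac12\ln\det\cH[t,\psi]-\ln\det Q .
\end{equation}

Now set $\sigma=\sigma_0+\chi$, with $\chi$ decaying at infinity. From here on $U$, $m_0^2$ and their derivatives are evaluated at $\sigma_0$, and
\begin{equation}
a=(m_0^2)'=-\kappa^2U'/4\nu .
\end{equation}
Let $\theta_{\mu\nu}(k)=\delta_{\mu\nu}-k_\mu k_\nu/k^2$ and $x=k^2$. The field $t$ consists of a transverse traceless (TT) part and a scalar part $\tau e_{\mu\nu}$, where
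\begin{equation}
e=\tfrac12\delta-2\zeta\theta,\qquad \bar e=-2\zeta\theta,\qquad \tr e=1,\qquad e\cdot\bar e=-\zeta .
\end{equation}
At $\chi=0$ the $N$ TT polarizations have the propagator $G_0(x)=1/(x+m_0^2)$. The pair $(\tau,\psi)$, labelled $1$ and $2$, has the propagator
\begin{equation}\label{prop}
G(x)=\begin{pmatrix}-\zeta(x+m_0^2)&\kappa U'/4\\ \kappa U'/4&x+m_0^2+U''\end{pmatrix}^{-1}
=(x+\cM)^{-1}\begin{pmatrix}-1/\zeta&0\\0&1\end{pmatrix},
\end{equation}
where the mass matrix and its eigenvalues are
\begin{equation}
\cM=\begin{pmatrix}m_0^2&-\kappa U'/4\zeta\\ \kappa U'/4&m_0^2+U''\end{pmatrix},\qquad
m_\pm^2=m_0^2+\frac{U''}{2}\pm\frac12\sqrt{U''^2-\frac{\kappa^2U'^2}{4\zeta}} .
\end{equation}
When a squared mass is negative, as $m_0^2$ is for $U>0$, our formulas are understood with $m_0^2\to m_0^2-i0$. These propagators contain all orders in $\sigma_0$ and $\kappa$, and only $\chi$ is treated as a perturbation.

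\section{Results and Conclusions}

\subsection{The two-point function}

Write the part of $\Gamma$ quadratic in $\chi$ as $\frac12\int_p\Pi\,|\chi(p)|^2$, where $\int_p=\int d^np/(2\pi)^n$. For a loop momentum $k$, define
\begin{equation}
q=-k-p,\qquad x=k^2,\qquad y=q^2,\qquad z=p^2,\qquad s=1-\frac{(k\cdot q)^2}{xy}.
\end{equation}
Our main result is
\begin{equation}\label{main}
\boxed{\ \Pi(z;\sigma_0)=\int_k\Big[\mathcal T-\tfrac12\big(\cB_1+\cB_2+\cB_3\big)\Big].\ }
\end{equation}
The bubble terms are
\begin{align}
\cB_1&=a^2\Big[N\Big(1-\frac{2s}{n-1}\Big)+16\zeta^2s^2\Big]G_0(x)G_0(y),\nonumber\\
\cB_2&=8\zeta s^2\,G_0(x)\;u^TG(y)u,\qquad u^T=(2\zeta a,\,-\kappa y),\nonumber\\
\cB_3&=\tr\big[G(x)\,\cV\,G(y)\,\cV^T\big],\label{bubbles}
\end{align}
with
\begin{equation}\label{vertex}
\cV=\begin{pmatrix}-\zeta a(1+4\zeta s)&\frac14\kappa(U''-z)+2\zeta\kappa ys\\[3pt]
\frac14\kappa(U''-z)+2\zeta\kappa xs&\ \ U'''+a+\nu a\left(\dfrac{k\cdot p}{x}+\dfrac{q\cdot p}{y}\right)\end{pmatrix}.
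\end{equation}
In the remaining term all propagators have argument $y$, and $\Theta=NG_0-\zeta G_{11}$:
\begin{align}
\mathcal T={}&\Big(\frac{a'}2-\frac{\kappa^2z}{8}\Big)(\Theta+G_{22})+\frac{\kappa^2z}{2n}\Theta+\frac12U''''G_{22}+\frac14\kappa U'''G_{12}\nonumber\\
&-4\zeta\kappa as\,G_{12}+\frac{\kappa^2}{4x}\Big[2z(m_0^2+x+y-z)+(U''-z)(x+z-y)\Big]G_{22}.\label{tad}
\end{align}

To derive this, insert (\ref{solve}) in (\ref{H}) and note that $d$ is of first order in $\chi$. After one integration by parts using $\partial^\mu\bar t_{\mu\nu}=0$, the terms of first and second order in $\chi$ are
\begin{align}
\cH_1=\int\Big[&a\chi(t\cdot\bar t+\psi^2)+U'''\chi\psi^2+2\kappa\psi\,\bar t^{\mu\nu}\partial_\mu\partial_\nu\chi+\tfrac12\kappa(U''\chi+\partial^2\chi)\tau\psi+\tfrac12\kappa U'\psi\tr d\Big],\label{H1}\\
\cH_2=\int\Big[&\big(\tfrac12a'\chi^2-\tfrac18\kappa^2v^2\big)(t\cdot\bar t+\psi^2)+\tfrac12\kappa^2v^\mu v^\nu t_{\mu\rho}\bar t^\rho{}_\nu+\tfrac12U''''\chi^2\psi^2+\tfrac14\kappa U'''\chi^2\tau\psi\nonumber\\
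&+2a\chi\,\bar t\cdot d+m_0^2\,d\cdot\bar d-2\kappa\bar d^{\mu\nu}v_\mu\partial_\nu\psi+\tfrac12\kappa(U''\chi+\partial^2\chi)\psi\tr d\Big].\label{H2}
\end{align}
At second order, $\ln\det Q$ is proportional to the scaleless integral $\int_k1/x$ and vanishes. The quadratic part of (\ref{reduced}) is thus $\frac12\langle\cH_2\rangle-\frac18\langle\cH_1^2\rangle_{\rm conn}$. The modes $\chi(p)$ and $\psi(q)$ generate
\begin{equation}\label{dmode}
d_{\mu\nu}=-\frac{\kappa}{2x}(k_\mu p_\nu+k_\nu p_\mu)\,\chi(p)\psi(q),
\end{equation}
and we have the kinematic identities $p\theta(k)p=ys$ and $p\theta(q)p=xs$.

Consider first $\langle\cH_2\rangle$. Since $\langle t_{\mu\rho}\bar t^\rho{}_\nu\rangle=(\delta_{\mu\nu}/n)\int_q\Theta$, the first line of (\ref{H2}) gives the first line of (\ref{tad}). By (\ref{dmode}), the four terms in its second line give, in order,
\begin{equation}
-4\zeta\kappa as\,G_{12},\qquad \frac{\kappa^2m_0^2z}{2x}G_{22},\qquad -\kappa^2z\frac{k\cdot q}{x}G_{22},\qquad -\frac{\kappa^2}{2}(U''-z)\frac{k\cdot p}{x}G_{22}.
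\end{equation}
Their sum is the second line of (\ref{tad}).

Next regard $\cH_1$ as a symmetric bilinear form in modes of momenta $k$ and $q$. It contributes $-\frac12\int_k$ of the trace of two vertices and two propagators to $\Pi$. Let $\varepsilon$ denote a normalized TT polarization. The vertices are as follows.
\begin{itemize}
\item Between two TT modes the vertex is $a\,\varepsilon(k)\cdot\varepsilon(q)$.
\item Between a TT mode $k$ and the pair $(\tau,\psi)$ at $q$ it is $u\,\varepsilon^{\mu\nu}p_\mu p_\nu/y$. This block occurs twice in the trace.
\item Between two scalar pairs it is $\cV$. The $11$ entry is $a\,\bar e(k)\cdot e(q)$, and the momentum-dependent part of the $22$ entry comes from the last term of (\ref{H1}).
\end{itemize}
The TT projector is $P_{\mu\nu\rho\sigma}=\theta_{\mu(\rho}\theta_{\sigma)\nu}-\theta_{\mu\nu}\theta_{\rho\sigma}/(n-1)$. Using $\tr[\theta(k)\theta(q)]=n-1-s$ and $\tr[(\theta(k)\theta(q))^2]=n-2+(1-s)^2$, the polarization sums are
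\begin{equation}
\tr[P(k)P(q)]=N\Big(1-\frac{2s}{n-1}\Big)+16\zeta^2s^2,\qquad
\sum_\varepsilon(\varepsilon^{\mu\nu}p_\mu p_\nu)^2=4\zeta y^2s^2 .
\end{equation}
The three blocks therefore give $\cB_1$, $\cB_2$ and $\cB_3$, which completes the derivation.

The integral (\ref{main}) is elementary in four dimensions. With $L=1/[8\pi^2(n-4)]$ and $\mu$ the $\overline{\rm MS}$ scale, define
\begin{align}
A(m^2)&=\int_k\frac1{x+m^2}=m^2\Big[L+\frac{\ln(m^2/\mu^2)-1}{16\pi^2}\Big]+O(n-4),\nonumber\\
B(m_1^2,m_2^2)&=\int_k\frac{1}{(x+m_1^2)(y+m_2^2)}=-L-\int_0^1\!\frac{dw}{16\pi^2}\ln\frac{wm_1^2+(1-w)m_2^2+w(1-w)z}{\mu^2}+O(n-4).\label{AB}
\end{align}
The integrand of (\ref{main}) is rational in $x$ and $y$. For generic masses its poles are simple, except for double poles at $x=0$ and $y=0$. Integration by parts \cite{ibp} removes these. Multiply the identity $\partial_\mu(\theta^{\mu\nu}p_\nu/x)=\frac12(n-1)\,p\cdot\partial(1/x)$ by $\ln(y+m^2)$ and integrate over $k$. This gives
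\begin{equation}\label{ibp}
\int_k\frac{ys}{x(y+m^2)}=\frac{n-1}{4}\big[(z-m^2)B(0,m^2)-A(m^2)\big].
\end{equation}
Substituting $xys=xz-\frac14(y-x-z)^2$ turns this into the first of the relations
\begin{equation}
\int_k\frac1{x^2(y+m^2)}=\frac{(n-2)A(m^2)+(n-3)(m^2-z)B(0,m^2)}{(z+m^2)^2},\qquad
\int_k\frac1{x^2y^2}=\frac{(n-3)(n-6)}{z^2}B(0,0),
\end{equation}
and the second follows by differentiating at $m^2=0$. Partial fractions thus reduce $\Pi$ to a finite combination of $A$ and $B$, with squared masses in $\{0,m_0^2,m_+^2,m_-^2\}$ and rational coefficients regular at $n=4$. Because $0\le s\le1$, the integrand is locally integrable for $n>2$ and masses off the cut, so the total has no infrared pole.

\subsection{Expansion about a point of vanishing potential}

Take $U=U'=U'''=0$, $U''=m^2$ and $U''''=\lambda$. This is the setting of Refs.~\cite{ap1,mackay}. It also describes the minimum $\phi=\pi f$ of (\ref{model}), where $m^2=\Lambda^4/f^2$. Here $m_0^2=a=0$, and the terms quadratic in $s$ cancel between $\cB_2$ and $\cB_3$. Using (\ref{ibp}),
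\begin{align}
\Pi={}&\Big[\frac\lambda2+\frac{2n-1}{8}\kappa^2z-\Big(\frac1{8\nu}+\frac{n-2}{4}\Big)\kappa^2m^2\Big]A(m^2)\nonumber\\
&+\frac{\kappa^2}{4}\Big[(m^2+z)(m^2-3z)-\frac{(n-1)(n-3)}{n-2}(m^2-z)^2\Big]B(0,m^2).
\end{align}
As $n\to4$ this becomes
\begin{align}
\Pi={}&\Big[L+\frac{\ln(m^2/\mu^2)}{16\pi^2}\Big]\Big[\frac{\lambda m^2}{2}+\frac{\kappa^2}{8}\big(9z^2+5m^2z-5m^4\big)\Big]-\frac{\lambda m^2}{32\pi^2}\nonumber\\
&+\frac{\kappa^2}{128\pi^2}\Big[6m^4-9m^2z-13z^2+\big(m^4-2m^2z+9z^2\big)\Big(1+\frac{m^2}{z}\Big)\ln\Big(1+\frac z{m^2}\Big)\Big].\label{Pi0}
\end{align}
Its pole corresponds to
\begin{equation}
\Gamma_{\rm div}=-L\int\chi\Big[-\tfrac14\lambda m^2+\tfrac5{16}\kappa^2m^4+\tfrac5{16}\kappa^2m^2\partial^2-\tfrac9{16}\kappa^2\partial^4\Big]\chi .
\end{equation}
This agrees with Ref.~\cite{mackay}. It also agrees with the final result of Ref.~\cite{ap1} at $K=1$, apart from the overall factor $-i$ in the conventions used there. Equation (\ref{Pi0}) supplies the finite and nonlocal part.

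\subsection{The two-derivative action}

By covariance, the derivative expansion begins with
\begin{equation}\label{twoder}
\Gamma=\int\!\sqrt g\,\Big[V_1(\sigma)+F(\sigma)R+\tfrac12Z(\sigma)(\partial\sigma)^2+\dots\Big].
\end{equation}
Equation (\ref{prop}) gives the constant-field potential (cf.\ Ref.~\cite{cho}),
\begin{equation}
V_1=\frac1n\Big[Nm_0^2A(m_0^2)+\sum_\pm m_\pm^2A(m_\pm^2)\Big].
\end{equation}
As in scalar field theory \cite{fraser}, $Z$ is the slope of $\Pi$ at $z=0$. For nonzero masses we may expand the integrand, since the region $k\sim p$ contributes only at order $z^{n/2}$. After angular averaging, to first order in $z$,
\begin{gather}
s\to\frac{n-1}{n}\frac zx,\qquad \frac{k\cdot p}x+\frac{q\cdot p}y\to-\frac{\nu z}{x},\qquad \frac{x+z-y}{2x}\to\frac{\nu z}{y}\quad(q\text{ fixed}),\nonumber\\
\int_kf_1(x)f_2(y)\to\int_k\Big[f_1f_2-\frac{2z}{n}\,x\,\partial_xf_1\,\partial_xf_2\Big].
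\end{gather}
Thus $\cB_2$ drops out, and $\cV\to(G^{-1})'+zC$ with
\begin{equation}
C_{11}=-\frac{\zeta\nu a}{x},\qquad C_{12}=C_{21}=\frac{(n-4)\kappa}{4n},\qquad C_{22}=-\frac{\nu^2a}{x}.
\end{equation}
Collecting the terms linear in $z$ gives
\begin{align}
Z=\int_k\Big\{&\frac xn\Big(Na^2G_0^4+\tr\big[\big((x+\cM)^{-2}\cM'\big)^2\big]\Big)+\frac{Na^2}{nx}G_0^2+\tr(G'C)\nonumber\\
&+\kappa^2\Big[\frac78+\frac{m_0^2+\nu U''}{2x}\Big]G_{22}-\frac{\nu\kappa a}{x}G_{12}-\frac{n-4}{8n}\kappa^2\Theta\Big\}.\label{Zint}
\end{align}

To evaluate this, let $A_{ij}$ and $b_{ij}$ be the entries of the matrices $A(\cM)$ and $b(\cM)$, where $b(m^2)=\int_k1/[x(x+m^2)]=-A(m^2)/m^2$. In the eigenbasis of $\cM$, the diagonal entries of $\cM'$ are $(m_\pm^2)'$. The product of its off-diagonal entries is
\begin{equation}
\Omega=\frac12\Big[\tr(\cM'^2)-\sum_\pm(m_\pm^2)'^{\,2}\Big]=-\frac{\kappa^2(U'U'''-U''^2)^2}{16\zeta(m_+^2-m_-^2)^2}.
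\end{equation}
With $J_{ij}=\int_kx\,(x+m_i^2)^{-2}(x+m_j^2)^{-2}$ for $i,j\in\{0,+,-\}$, we obtain
\begin{align}
Z={}&\frac1n\Big[Na^2J_{00}+\sum_\pm(m_\pm^2)'^{\,2}J_{\pm\pm}+2\Omega J_{+-}\Big]+a\Big[\nu b_{11}-\nu^2b_{22}-\frac Nnb(m_0^2)\Big]'-\nu\kappa a\,b_{12}\nonumber\\
&+\kappa^2\Big[\frac78A_{22}+\frac{m_0^2+\nu U''}{2}b_{22}\Big]+\frac{n-4}{8n}\Big[4\kappa A_{12}'-\kappa^2\big(NA(m_0^2)+A_{11}\big)\Big].\label{Zn}
\end{align}
In four dimensions $16\pi^2J_{ii}=1/(3m_i^2)$, and
\begin{equation}
j\equiv16\pi^2J_{+-}=\frac{m_+^2+m_-^2}{(m_+^2-m_-^2)^2}-\frac{2m_+^2m_-^2\ln(m_+^2/m_-^2)}{(m_+^2-m_-^2)^3}.
\end{equation}
We take the limit of (\ref{Zn}) keeping the $n$ dependence of $\nu$ and $m_0^2$ where they multiply a pole. In terms of $\ell=\ln(\cM/\mu^2)$ and the four-dimensional value $m_0^2=-\kappa^2U/2$,
\begin{align}
Z={}&\frac{L\kappa^2}{8}\big(5U''+3m_0^2\big)+\frac1{16\pi^2}\Big\{\frac{5a^2}{3m_0^2}+\sum_\pm\frac{(m_\pm^2)'^{\,2}}{12m_\pm^2}+\frac{\Omega j}{2}-\frac a4(2\ell_{11}-\ell_{22})'+\frac{\kappa a}{2}\ell_{12}\nonumber\\
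&\qquad+\kappa^2\Big[\frac78(\cM\ell)_{22}-\frac{2m_0^2+U''}{4}\ell_{22}-\frac98U''-\frac{15}{16}m_0^2\Big]\Big\}.\label{Z4}
\end{align}
At $\kappa=0$ this reduces to the familiar $U'''^2/(192\pi^2U'')$. Its pole reproduces the coefficient $B$ in Eq.~(37) of Ref.~\cite{mackay} for minimal coupling, including the term $-3/8$ times the cosmological constant. (The summary in their Eq.~(39) prints $-1/2$ for that term.)

Near the minimum, (\ref{Z4}) contains a term that the expansion in powers of the field does not produce. Let $U=\frac12m^2\sigma^2+O(\sigma^4)$. To leading order in $\sigma$,
\begin{equation}
m_0^2=-\tfrac14\kappa^2m^2\sigma^2,\qquad m_-^2=\tfrac18\kappa^2m^2\sigma^2,\qquad a=-\tfrac12\kappa^2m^2\sigma,\qquad \Omega j=-\tfrac38\kappa^2m^2 .
\end{equation}
As $\sigma\to0$, the $\Omega$ term and the second line inside the braces tend to $\kappa^2m^2[\frac58\ln(m^2/\mu^2)-\frac{21}{16}]$. This is exactly the finite part of $16\pi^2\partial_z\Pi$ at $z=0$ from (\ref{Pi0}). Three further terms survive:
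\begin{equation}
\frac{5a^2}{3m_0^2}\to-\frac53\kappa^2m^2,\qquad \frac{(m_-^2)'^{\,2}}{12m_-^2}\to\frac1{24}\kappa^2m^2,\qquad -\frac a2\ell_{11}'\to\frac12\kappa^2m^2 .
\end{equation}
The remaining terms vanish in the limit. Therefore
\begin{equation}\label{jump}
\lim_{\sigma\to0}Z(\sigma)-\partial_z\Pi(z;0)\big|_{z=0}=-\frac{9\kappa^2m^2}{128\pi^2}=-\frac{9Gm^2}{4\pi}.
\end{equation}
The difference is independent of the subtraction scheme. It comes from diagrams with vertices of total order $\kappa^4$, enhanced by an inverse squared mass of order $\kappa^2$. Discarding $\kappa^4$ vertices therefore does not give $Z$ correctly even at order $\kappa^2$.

It remains to find $F$. Take $\sigma$ constant on an Einstein space, and put $r_1=R/(n-1)$ and $r_2=2R/n$. We assume that $r_2$ is not an eigenvalue of the scalar Laplacian, as is true on the sphere. Mode decompositions of this kind appear in Refs.~\cite{odintsov,bounakis}. The horizontal metric modes are the TT tensors and, for each scalar eigenfunction $\Delta Y=EY$,
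\begin{equation}
h_{\mu\nu}=\Big[\frac{g_{\mu\nu}}n-\frac{2\zeta}{E-r_1}\Big(\nabla_\mu\nabla_\nu+\frac Eng_{\mu\nu}\Big)\Big]Y,\qquad
\|h\|^2=-\zeta\,\frac{E-r_2}{E-r_1}\|Y\|^2 .
\end{equation}
This mode has trace $Y$, and $\Delta_L$ acts on it as $E$. Up to terms independent of $\sigma$, Eqs.~(\ref{Gamma}) and (\ref{H}) give
\begin{gather}
\Gamma=\tfrac12\ln\det\nolimits_{\rm TT}(\Delta_L-r_2+m_0^2)+\tfrac12\sum_E\ln D(E),\label{Ein}\\
D(E)=(E-r_2+m_0^2)(E+m_0^2+U'')+\frac{\kappa^2U'^2}{16\zeta}\,\frac{E-r_1}{E-r_2}.\nonumber
\end{gather}
On the sphere the level $E=r_1$ has no horizontal metric mode, and there $D$ is replaced by $E+m_0^2+U''$.

The first heat-kernel coefficient is $R/6$ for scalars. For TT tensors it is $(N/6-n-1)R$, obtained by subtracting vectors and scalars from symmetric tensors; the curvature terms of $\Delta_L$ have trace $(n+2)R$ on symmetric tensors and $R$ on vectors. Including the term $R/2$ in $m_0^2$, the explicit change of $D$ at first order is
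\begin{equation}
\delta D=R\Big[\Big(\frac12-\frac2n\Big)(x+m_0^2+U'')+\frac12(x+m_0^2)+\frac{\kappa^2U'^2}{4nx}\Big].
\end{equation}
The ghost term is scaleless at this order. Adding the contributions, with all masses at their flat-space values,
\begin{equation}\label{F}
F=\Big(\frac N6+\frac{n+1}{n}\Big)A(m_0^2)+\Big(\frac16-\frac1n\Big)A_{11}+\frac16A_{22}+\frac{\zeta\kappa U'}{2n}b_{12}.
\end{equation}
The poles of the potential and of $F$ are
\begin{equation}
V_1^{\rm div}=\frac L4\Big(U''^2-\kappa^2UU''-\frac34\kappa^2U'^2+\frac74\kappa^4U^2\Big),\qquad
F^{\rm div}=L\Big(\frac{U''}{6}-\frac{13}{12}\kappa^2U\Big).
\end{equation}
For a quadratic potential, the coefficients of $\kappa^2m^2\sigma^2R$ and $\kappa^2m^4\sigma^2$ are in the ratio $26/15$, as in the curved-space divergences quoted in Ref.~\cite{jadav}.

\subsection{Reality during slow roll}

For $U>0$ the flat-space coefficients contain logarithms of the negative quantity $m_0^2$. In the model (\ref{model}), the resulting imaginary part disappears on the background that the inflaton itself sources.

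Take the four-sphere of radius $1/H$, with $12H^2=\kappa^2U$ at the field value considered, so that $m_0^2=0$. Introduce the slow-roll parameters $\epsilon=2U'^2/(\kappa^2U^2)$ and $\eta=4U''/(\kappa^2U)$. In units $H=1$ the scalar eigenvalues are $E_l=l(l+3)$. The TT factors in (\ref{Ein}) are $E_l$ with $l\ge2$, and the scalar factors are
\begin{equation}
D_0=18(\epsilon-\eta),\qquad D_1=4+3\eta,\qquad D_l=(E_l-6)(E_l+3\eta)+27\epsilon\,\frac{E_l-4}{E_l-6}\quad(l\ge2).
\end{equation}
All of them are positive if $\eta>-4/3$ and $\epsilon>\eta$. Since $\epsilon-\eta=-8(\sqrt U)''/(\kappa^2\sqrt U)$, the second condition is $(\sqrt U)''<0$.

With $c=\cos^2(\phi/2f)$, the model (\ref{model}) gives
\begin{equation}
\big[(\sqrt U)'\big]^2=\frac{\Lambda^4}{2f^2}\Big(\frac{1-2\alpha c}{1+2\alpha c}\Big)^2\Big[\frac{1+2\alpha c}{1-c}+\frac{24\alpha^2c}{\kappa^2f^2}\Big]^{-1}.
\end{equation}
For $0\le\alpha<1/2$ and $0<\phi<\pi f$, the right-hand side has a strictly negative $c$ derivative, while $c'<0$ and $(\sqrt U)'<0$. Hence $(\sqrt U)''<0$. The same holds at $\phi=0$, where $U'=0$ and $U''$ has the sign of $2\alpha-1$.

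Every factor is therefore positive wherever $0\le\phi<\pi f$ and $\eta>-4/3$, and remains so for nearby $\sigma$ at fixed $H$. Renormalization subtracts finitely many terms of the large-$l$ expansion, whose coefficients are real polynomials in $U$, $U'$ and $U''$, and leaves a locally uniformly convergent series. The field-dependent part of $\Gamma$ is thus real and analytic throughout slow roll. This concerns the self-consistent radius and omits constant phases, so it does not conflict with the imaginary part reported in Ref.~\cite{odintsov}.

\subsection{Conclusions}

Equation (\ref{main}) extends the quadratic divergences of Ref.~\cite{ap1} to the complete finite two-point function at any field value, with no restriction to $\phi\ll f$, to small momentum or to order $\kappa^2$. Equations (\ref{twoder})--(\ref{F}) give the corresponding two-derivative action. The $z^2$ pole still requires the four-derivative counterterm noted in Ref.~\cite{ap1}, as expected in an effective theory.

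Two limitations should be kept in mind. First, like any off-shell Vilkovisky-DeWitt result, ours is independent of gauge and parametrization but refers to a definite field-space metric, here (\ref{metric}). Second, the momentum dependence has been obtained for a flat metric, and the truncation (\ref{twoder}) requires $p^2$ and $|R|$ to be small compared with $|m_0^2|$ and $|m_\pm^2|$. During inflation $R$ is comparable to $\kappa^2U$, so corrections to the primordial spectra would need the two-point function on the curved background, which we have not computed.

\begin{thebibliography}{99}
\bibitem{freese} K.~Freese, J.~A.~Frieman and A.~V.~Olinto, Phys. Rev. Lett. \textbf{65}, 3233 (1990).
\bibitem{planck} Y.~Akrami \textit{et al.} (Planck Collaboration), Astron. Astrophys. \textbf{641}, A10 (2020).
\bibitem{ferreira} R.~Z.~Ferreira, A.~Notari and G.~Simeon, JCAP \textbf{11}, 021 (2018), arXiv:1806.05511.
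\bibitem{ap1} S.~Aashish and S.~Panda, \textit{One-Loop Effective Action for Nonminimal Natural Inflation Model}, arXiv:1905.12249.
\bibitem{vilkovisky} G.~A.~Vilkovisky, Nucl. Phys. B \textbf{234}, 125 (1984); B.~S.~DeWitt, in \textit{Quantum Field Theory and Quantum Statistics}, Vol.~1 (Adam Hilger, Bristol, 1987).
\bibitem{parker} L.~Parker and D.~J.~Toms, \textit{Quantum Field Theory in Curved Spacetime} (Cambridge University Press, 2009).
\bibitem{mackay} P.~T.~Mackay and D.~J.~Toms, Phys. Lett. B \textbf{684}, 251 (2010). Equation numbers refer to arXiv:0910.1703.
\bibitem{ap2} S.~Aashish and S.~Panda, JCAP \textbf{06}, 009 (2020), arXiv:2001.07350.
\bibitem{pietrykowski} A.~R.~Pietrykowski, \textit{Interacting Scalar Fields in the Context of Effective Quantum Gravity}, arXiv:1210.0507.
\bibitem{moss} I.~G.~Moss, \textit{Covariant one-loop quantum gravity and Higgs inflation}, arXiv:1409.2108.
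\bibitem{bounakis} M.~Bounakis and I.~G.~Moss, \textit{Gravitational corrections to Higgs potentials}, arXiv:1710.02987.
\bibitem{panda} S.~Panda, A.~Tinwala and A.~Vidyarthi, \textit{Local momentum space: Scalar field and gravity}, arXiv:2205.12842.
\bibitem{jadav} K.~Jadav, S.~Panda and A.~A.~Tinwala, \textit{Two-loop Vilkovisky-DeWitt effective action for scalar field minimally coupled with gravity}, arXiv:2304.08425.
\bibitem{cho} H.~T.~Cho, Phys. Rev. D \textbf{40}, 3302 (1989).
\bibitem{odintsov} S.~D.~Odintsov, Theor. Math. Phys. \textbf{82}, 45 (1990).
\bibitem{glavan} D.~Glavan, S.-P.~Miao, T.~Prokopec and R.~P.~Woodard, \textit{Massive scalar's self-mass from gravitons in de Sitter}, arXiv:2609.21750.
\bibitem{mysliaeva} D.~V.~Mysliaeva, K.~M.~Semenov-Tian-Shansky, D.~V.~Vasilev and A.~Vladimirov, \textit{Leading Logarithms in the Effective Theory of Gravity: corrections to the scalar mass}, arXiv:2609.38496.
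\bibitem{christensen} S.~M.~Christensen and M.~J.~Duff, Nucl. Phys. B \textbf{170}, 480 (1980).
\bibitem{ibp} K.~G.~Chetyrkin and F.~V.~Tkachov, Nucl. Phys. B \textbf{192}, 159 (1981).
\bibitem{fraser} C.~M.~Fraser, Z. Phys. C \textbf{28}, 101 (1985).
\end{thebibliography}

\end{document}
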